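# Macdonald operators on non-compact $q$-lattices and their orthogonality relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every real simple Lie algebra with a compact Cartan subalgebra determines a $q$-lattice on which the Macdonald operators act as commuting analogues of a doubly infinite Jacobi matrix. For $0<q<1$, all reduced root systems and all positive integral multiplicities, we give their complete spectral decomposition. The Plancherel measure has explicit product densities, and its components correspond to split root subsystems. The square integrable eigenfunctions are classified and their norms are computed.

## 1. Introduction

We settle two questions which turn out to have the same answer. The first comes from harmonic analysis on non-compact quantum groups: what replaces, for a general root system, the explicit spectral decompositions of doubly infinite Jacobi matrices known in rank one? The second concerns the indefinite contour pairing for which Chalykh and Etingof [4] proved the orthogonality of multivariable Baker–Akhiezer functions: when does it become a positive measure, and are the functions then complete?

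In rank one the theory is well developed. Kakehi, Masuda and Ueno [11] found the Plancherel measure for the little $q$-Jacobi functions. Ciccoli, Koelink and Koornwinder [6] diagonalised a Jacobi matrix coming from $SU_q(1,1)$, and thereby completed the $q$-Laguerre polynomials to an orthogonal basis. Their big $q$-Bessel functions live on a one-sided geometric progression together with a two-sided progression of the opposite sign. Koelink and Stokman [13] carried this analysis to the Askey–Wilson level.

For general root systems the compact case is the theory of Macdonald polynomials [14]. Non-polynomial eigenfunctions are also available. Cherednik [5] has inversion formulas on polynomials multiplied by a Gaussian, and Stokman [19] obtained the $c$-function expansion. Spectral theorems on cones of partitions were given by Bershtein and Kolisnyk [1] and by van Diejen and Emsiz [7]. We know of no earlier decomposition, including the mixed and discrete spectrum, on two-sided lattices for general root systems.

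Our lattices have a positive one-sided progression for each compact root of a real form, and a negative two-sided progression for each non-compact root. The main result is Theorem 5.2. It states that antisymmetrised Baker–Akhiezer functions form an orthogonal basis for an explicit positive measure, which is the Plancherel measure of the Macdonald operators on the lattice. The structure resembles Harish-Chandra's Plancherel formula. There is a most continuous part, and there are further series attached to the root subsystems on which the real form is split.

The compact form gives back Macdonald's orthogonality relations. Rank one gives reflectionless Jacobi matrices of the kind studied by Spiridonov and Zhedanov [17] and van Diejen and Kirillov [8]. We work throughout with $t_\alpha=q_\alpha^{k_\alpha}$, where the $k_\alpha$ are arbitrary positive integers depending on the root length. Non-integral $k_\alpha$ are not treated.

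In §2 we set up the operators. The Baker–Akhiezer functions and the use of Newton polytopes are due to Chalykh [3], and the shifted contour is due to Etingof and Varchenko [9] and Chalykh and Etingof [4]. The main new ingredient is in §3. It is a sharp bound for the order of vanishing of antisymmetric quasi-invariants, with equality only at split subsystems. In §4 we move the contour, following the method of Heckman and Opdam [10], [16]. The local contributions are Jeffrey–Kirwan residues, cf. [2], and we evaluate their sum by a Gaussian integral. Positivity and completeness are proved in §5. The dual orthogonality relations and the discrete series are given in §6.

*Notation.* We fix $0<q<1$ and write $(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i)$. Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$ of dimension $n$, with Weyl group $W$ and positive roots $R^+$. For $A=-A\subset R$ put $A^+=A\cap R^+$ and
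$$\pi_A(u)=\prod_{\alpha\in A^+}(\alpha,u).$$
The span of $A$ is $V_A$, its rank is $\dim V_A$, and its reflections generate $W_A$. We call $A$ a *subsystem* if $W_AA=A$.

## 2. Solutions to the Macdonald equations on a signed lattice

To cover both reduced cases of Macdonald's theory, let either $\tilde\alpha=\alpha$ for all $\alpha\in R$, or $\tilde\alpha=\alpha^\vee$ for all $\alpha\in R$. Let $P$ be the weight lattice of $\tilde R=\{\tilde\alpha\}$. Fix $W$-invariant integers $m_\alpha\ge0$, and put
$$q_\alpha=q^{(\alpha,\tilde\alpha)/2},\qquad t_\alpha=q_\alpha^{m_\alpha+1}.$$

Let $\xi$ be a character of $\mathbb ZR$ such that each root satisfies $\xi^\alpha=1$ or $\xi^\alpha<0$. We call $\alpha$ *compact* or *non-compact* accordingly, and write $\varepsilon(\alpha)=\operatorname{sign}\xi^\alpha$. Every real form with a compact Cartan subalgebra occurs, by taking for $\xi$ the signs of its Cartan involution. The set of compact roots in $A$ is $A_K$, and $W_K$ is the Weyl group of $R_K$. The lattice and its coordinates are
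$$\Lambda=\{\lambda\in P\mid q^{(\alpha,\lambda)}\le t_\alpha\ \text{ for all }\alpha\in R_K^+\},\qquad x_\lambda^\alpha=\xi^\alpha q^{(\alpha,\lambda)}.$$

The spectral variable lies in $T=\operatorname{Hom}(P,\mathbb C^*)$. For $u\in V_{\mathbb C}$ let $e^u\in T$ be the point $\mu\mapsto e^{(\mu,u)}$, and let $q^u=e^{u\log q}$. Each $y\in T$ is uniquely of the form
$$y=\tau e^{a}=\tau q^{\nu},\qquad \tau\text{ unitary},\quad a,\nu\in V,$$
and we keep this meaning of $a=a(y)$ and $\nu=\nu(y)$. For $j\in\mathbb Z$ put $T_{\alpha,j}=\{y\mid y^{\tilde\alpha}=q_\alpha^j\}$. On $T_{\alpha,j}$ we have $j=(\alpha^\vee,\nu)$ and $s_\alpha y=yq^{-j\alpha}$.

Let $M$ be the space of Laurent polynomials $f\in\mathbb C[T]$ with
$$f(s_\alpha y)=\xi^{j\alpha}f(y)\qquad(\alpha\in R,\ |j|\le m_\alpha,\ y\in T_{\alpha,j}).\tag{2.1}$$
It is a $\mathbb C[T]^W$-module and is stable under $W_K$. Let $M^-$ be its $W_K$-antisymmetric part.

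Choose $\zeta_0\in V_{\mathbb C}$ with $q^{(\alpha,\zeta_0)}=\xi^\alpha$, and put $x_\lambda^{\alpha/2}=q^{(\alpha,\zeta_0+\lambda)/2}$. Let $\psi(\zeta,z)$ be the normalised Baker–Akhiezer function of $(\tilde R,m)$, and define
$$\psi_\lambda(q^z)=q^{-(\zeta_0,z)}\psi(\zeta_0+\lambda,z),\qquad\lambda\in P.$$
We use the following known properties, see [3] and [4, §3].

(a) $\psi_\lambda\in M$, and its exponents lie in $\lambda+\mathcal N$, where $\mathcal N=\sum_{\alpha\in R^+}[-\frac12m_\alpha\tilde\alpha,\frac12m_\alpha\tilde\alpha]$.

(b) For regular $\eta\in V$ let $\rho_\eta=\frac12\sum_{(\alpha,\eta)>0}m_\alpha\tilde\alpha$ be the corresponding vertex of $\mathcal N$. The coefficient of $y^{\lambda+\rho_\eta}$ in $\psi_\lambda$ is
$$\Delta_\eta(\lambda)=\prod_{(\alpha,\eta)>0}\ \prod_{j=1}^{m_\alpha}\bigl(q_\alpha^{-j/2}x_\lambda^{\alpha/2}-q_\alpha^{j/2}x_\lambda^{-\alpha/2}\bigr).$$

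(c) $\mathcal D_\chi\psi=\chi(q^z)\psi$ for $\chi\in\mathbb C[T]^W$. Here $\mathcal D_\chi$ is the Cherednik–Macdonald operator in $\zeta$ with parameters $q_\alpha/t_\alpha$, which is gauge equivalent to the one with parameters $t_\alpha$.

Put
$$D(y)=\prod_{\alpha\in R}(q_\alpha y^{\tilde\alpha};q_\alpha)_{m_\alpha},\qquad g^*(y)=\overline{g(\bar y^{-1})}.$$
On a translate of a compact subtorus of dimension $d$, we let $dy$ be the Riemannian volume divided by $(2\pi)^d$. The total mass of $\{a(y)=\eta\}$ is then the covolume $v_0$ of the lattice dual to $P$. Call $\eta$ *far* if $|(\tilde\alpha,\eta)|>m_\alpha|\log q_\alpha|$ for all $\alpha$. For far $\eta$ define
$$[f,g]=\frac1{v_0}\int_{a(y)=\eta}\frac{f(y)g^*(y)}{D(y)}\,dy,\qquad\langle f,g\rangle=\frac{[f,g]}{|W_K|}.\tag{2.2}$$

**Lemma 2.1** (cf. [4, §4]). *For $f,g\in M$ the pairing (2.2) is independent of $\eta$. In particular it is $W_K$-invariant.*

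*Proof.* It suffices to compare adjacent chambers. Choose $\eta$ so that, on the way to $s_\alpha\eta$, the contour meets only the poles $T_{\alpha,j}$. These are simple, and on them $fg^*$ agrees with $(fg^*)\circ s_\alpha$ by (2.1). So, with $\Omega=fg^*/D$, the function $\Omega-\Omega\circ s_\alpha$ has the same integral over both contours. These two integrals are also opposite, hence zero. $\square$

Define
$$\Psi_\lambda(y)=\sum_{w\in W_K}\operatorname{sgn}(w)\,\psi_\lambda(wy),\qquad h(\lambda)=\prod_{\alpha\in R}\prod_{j=1}^{m_\alpha}\bigl|q_\alpha^{-j}-x_\lambda^\alpha\bigr|.$$
Note that $h>0$ on $\Lambda$.

**Proposition 2.2.** *The $\Psi_\lambda$, $\lambda\in\Lambda$, form a basis of $M^-$, and $\langle\Psi_\lambda,\Psi_\mu\rangle=\delta_{\lambda,\mu}h(\lambda)$.*

*Proof.* Let $0\ne f\in M$, let $\eta$ be generic, and let $f_vy^v$ be the term of $f$ with $(v,\eta)$ maximal. Send the contour to infinity in the direction $\eta$. We find that $[f,\psi_\lambda]=0$ if $(v-\lambda-\rho_\eta,\eta)<0$, and that
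$$[f,\psi_\lambda]=f_v\,\overline{\Delta_{-\eta}(\lambda)}\prod_{\alpha\in R^+}\prod_{j=1}^{m_\alpha}(-q_\alpha^{-j})\qquad\text{if }v=\lambda+\rho_\eta.\tag{2.3}$$
Thus $[f,\psi_\lambda]\ne0$ forces $\lambda+\mathcal N$ to lie in the Newton polytope of $f$. In particular $[\psi_\mu,\psi_\lambda]=0$ for $\mu\neq\lambda$, and more generally $[w\psi_\mu,\psi_\lambda]=0$ for $w\in W_K$ with $w\mu\ne\lambda$. For $f\in M^-$ we have $\langle f,\Psi_\lambda\rangle=[f,\psi_\lambda]$. This gives the orthogonality, and (2.3) gives the norms.

Each $f\in M^-$ pairs non-trivially with only finitely many $\Psi_\lambda$. It remains to show that a non-zero $f$ does so with at least one $\Psi_\lambda$, $\lambda\in\Lambda$.

Write $f=\sum f_\mu y^\mu$ and $b_\mu=x_\mu^{\alpha/2}$. Condition (2.1) says that, summing over any coset of $\mathbb Z\tilde\alpha$,
$$\sum_\mu f_\mu(b_\mu^j-b_\mu^{-j})=0,\qquad1\le j\le m_\alpha.$$
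If $\alpha$ is non-compact, the $b_\mu$ lie on one imaginary half-axis. Then $b_\mu-b_\mu^{-1}\ne0$ and the numbers $b_\mu+b_\mu^{-1}$ are distinct. By Vandermonde's determinant, a coset meeting the support of $f$ meets it in at least $m_\alpha+1$ points. If $\alpha$ is compact, then (2.1) and antisymmetry make $f$ divisible by $\prod_{|j|\le m_\alpha}(1-q_\alpha^jy^{\tilde\alpha})$.

Put $l_\alpha=m_\alpha$ in the first case and $l_\alpha=2m_\alpha+1$ in the second. The face of the Newton polytope in any direction $\eta\perp\alpha$ then contains a translate of $[0,l_\alpha\tilde\alpha]$. So the piecewise linear function
$$\eta\mapsto\max_{f_\mu\ne0}(\mu,\eta)-\tfrac12\sum_{\alpha\in R^+}l_\alpha|(\tilde\alpha,\eta)|$$
is convex across each of its walls, and hence convex. It is also $W_K$-invariant. Its gradient at a generic dominant $\eta$ is therefore dominant for $R_K^+$. This gradient is $v-\rho_\eta-\frac12\sum_{\alpha\in R_K^+}(m_\alpha+1)\tilde\alpha$. Hence $\lambda=v-\rho_\eta$ lies in $\Lambda$, and (2.3) is non-zero. $\square$

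The orthonormal basis $E_\lambda=h(\lambda)^{-1/2}\Psi_\lambda$ identifies the completion of $M^-$ with $\ell^2(\Lambda)$. Let $H_\chi$ be multiplication by $\chi\in\mathbb C[T]^W$. These commuting operators are the Macdonald operators on $\Lambda$. Indeed, by (c) the expansion of $\chi\Psi_\lambda$ is the equation $\mathcal D_\chi\Psi=\chi\Psi$ at $\lambda$, wherever the coefficients of $\mathcal D_\chi$ are regular. The boundary condition at the compact walls is $\Psi_\mu=0$ for $\mu\notin W_K\Lambda$, which follows from the proof above.

For example, if $\chi=\sum_{\mu\in W\varpi}y^\mu$ with $\varpi$ minuscule, then Macdonald's formula and $H_\chi^*=H_{\chi^*}$ give
$$H_\chi E_\lambda=\sum_{\substack{\mu\in W\varpi\\ \lambda+\mu\in\Lambda}}\ \prod_{(\alpha,\mu)>0}\left(\frac{(1-t_\alpha x_\lambda^\alpha)(1-q_\alpha x_\lambda^\alpha/t_\alpha)}{(1-x_\lambda^\alpha)(1-q_\alpha x_\lambda^\alpha)}\right)^{1/2}E_{\lambda+\mu}.\tag{2.4}$$

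## 3. Orders of vanishing

Define the *excess* of $A=-A\subset R$ by $\operatorname{ex}(A)=-\sum_{\alpha\in A^+}\varepsilon(\alpha)$. We recall some facts on real forms, see [12, Ch. VI].

A subsystem $I$ of rank $r$, with the signs $\varepsilon$, defines a real semisimple Lie algebra $\mathfrak k+\mathfrak p$. The Iwasawa decomposition gives
$$2\operatorname{ex}(I)-r=\dim\mathfrak p-\dim\mathfrak k=\dim\mathfrak a-\dim\mathfrak m.$$
So $\operatorname{ex}(I)\le r$, with equality exactly for the split form. In that case we call $I$ *split*; this includes $I=\emptyset$. Equivalently, $I$ contains $r$ orthogonal non-compact roots whose sums and differences are not in $I$. Such roots are called strongly orthogonal in $I$. The product $w_I$ of their reflections is $-1$ on $V_I$.

The irreducible split systems have types $A_1,B_r,C_r,D_{2r},E_7,E_8,F_4,G_2$. The excesses of the long and the short roots are $(r,0)$ for $B_r$ with $r$ even, $C_r$ and $F_4$. They are $(r-1,1)$ for $B_r$ with $r$ odd and for $G_2$.

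For $y\in T$ put
$$I(y)=\{\alpha\in R\mid y\in T_{\alpha,j}\text{ for some }|j|\le m_\alpha\}.$$
We have $I(wy)=wI(y)$. The roots with $y^{\tilde\alpha}\in q_\alpha^{\mathbb Z}$, which we call *integral* at $y$, form a subsystem. However, $I(y)$ need not be one.

Let $f\in M^-$ and $\alpha\in I(y)$. By (2.1),
$$f\bigl((s_\alpha y)e^u\bigr)=\xi^{\nu-s_\alpha\nu}f(ye^u)\qquad(u\perp\alpha).\tag{3.1}$$
If $\alpha$ is compact, $f(ye^u)$ is divisible by $(\alpha,u)$. For $J=-J\subset I(y)$ we can therefore define
$$f_J(y)=\left.\frac{f(ye^u)}{\pi_{J_K}(u)}\right|_{u=0}.$$

**Lemma 3.1.** *Let $f\in M^-$.*

(i) *If $J\subset I(y)$ is a subsystem, then $f_J(wy)=\xi^{\nu-w\nu}f_J(y)$ for $w\in W_J$.*

(ii) *If $I(y)$ contains two roots which are neither proportional nor orthogonal, then $f(y)=0$.*

*Proof.* For (i) it suffices to take $w=s_\alpha$. For non-compact $\alpha$, divide (3.1) by $\pi_{J_K}$, which is not identically zero on $\alpha^\perp$. For compact $\alpha$, use that $f$ and $\pi_{J_K}$ are both odd under $s_\alpha$.

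For (ii), let $w$ run through the dihedral group generated by the two roots. By (3.1) the values $f(wy)$ are non-zero multiples of each other. The root system generated contains a triple $\beta,\beta',\beta+\beta'$, and so contains a compact root. This root lies in some $I(wy)$, and then $f(wy)=0$. $\square$

Let $\operatorname{ord}_yf$ be the order of vanishing at $0$ of $u\mapsto f(ye^u)$ on $V_{I(y)}$.

**Proposition 3.2.** *Let $f\in M^-$, and let $I=I(y)$ have rank $r$. Then*
$$2\operatorname{ord}_yf\ge|I^+|-r.$$
*If equality holds, then $I$ is a split subsystem.*

*Proof.* This is clear for $r\le1$. We use induction on $r$, and assume $r\ge2$ and $2\operatorname{ord}_yf\le|I^+|-r$. Orthogonal complements are taken in $V_I$.

*Step 1: a split subsystem of corank one.* Let $p$ be the lowest homogeneous term of $f(ye^u)$ on $V_I$. The function $\varphi=p^2/\pi_I$ has degree at most $-r$. Let $U\ne V_I$ be spanned by elements of $I$. Apply the induction hypothesis at $ye^u$, for small generic $u\in U^\perp$. It shows that $\varphi$ has order at least $-\dim U$ along $U^\perp$, with equality only if $I\cap U$ is a split subsystem.

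A non-zero homogeneous rational function of negative degree has a pole. Taking the residue at a simple pole raises the degree by one, and raises the order along each smaller subspace by at least one. We can therefore take $r-1$ successive non-zero residues of $\varphi$, all at simple poles, starting with any pole $\delta^\perp$ of $\varphi$.

This produces a split subsystem $J=I\cap V_J$ of rank $r-1$ containing $\delta$, such that $\varphi$ has order exactly $1-r$ along the line $J^\perp$. Equivalently, $p/\pi_{J_K}$ does not vanish identically on that line. So $u\mapsto f_J(ye^u)$ has order $d=\operatorname{ord}_yf-|J_K^+|$ on $J^\perp$. By Lemma 3.1(i) the order is also $d$ with $wy$ in place of $y$, for $w\in W_J$.

*Step 2: averaging.* We claim that each $y'=wy$ with $w\in W_J$ satisfies
$$f_{I(y')}(y')\ne0,\qquad\operatorname{ex}(I(y'))=r.\tag{3.2}$$
Let $B$ be the set of roots of $I$ strictly on one side of the hyperplane $V_J$, and put $\sigma(w)=\sum_{\beta\in B}\varepsilon(w\beta)$. Let $d_w\ge0$ be the order on $J^\perp$ of the holomorphic function $f((wy)e^u)/\pi_{(wI)_K}(u)$. Since $d-d_w$ is the number of compact roots in $wB$,
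$$2d_w+\sigma(w)=2d-|B|=2\operatorname{ord}_yf-|I^+|+r-1\le-1.\tag{3.3}$$
The claim says that $d_w=0$ and $\sigma(w)=-1$.

Choose $r-1$ strongly orthogonal non-compact roots in $J$, and let $S$ consist of these and their negatives. It suffices to treat $w\in W_S$. The other cosets are handled by replacing $y$ with a $W_J$-conjugate.

The average of $\varepsilon(w\beta)$ over $W_S$ is zero unless $(\alpha^\vee,\beta)$ is even for all $\alpha\in S$. A root $\beta\in B$ with this property is either the root $\gamma$ on the corresponding half of $J^\perp$, or a long root $\gamma+\alpha$ with $\alpha\in S$ and $\gamma$ short. Let $B_0$ be the set of roots of the second kind in $B$. The average of $\sigma$ is $0$ if there is no root $\gamma$, and otherwise it is
$$\bar\sigma=\varepsilon(\gamma)\bigl(1_{\gamma\in I}-|B_0|\bigr).$$
If $\bar\sigma\ge-1$, then averaging (3.3) proves the claim. Suppose instead that $\bar\sigma\le-2$. Then $\gamma$ is compact and all roots in $W_SB_0$ are non-compact. There are two cases.

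In the first case $B_0=\{\gamma+\alpha,\gamma-\alpha\}$. Then $\gamma\notin I$ and $\bar\sigma=-2$. Let $U$ be the plane spanned by $\alpha$ and $\gamma$.

In the second case $B_0$ contains $\beta=\gamma+\alpha$ and $\beta'=\gamma+\alpha'$ with $\alpha'\ne\pm\alpha$. The long root $\beta-\beta'=s_{\beta'}\beta=\alpha-\alpha'$ is integral at $y$. It is not in $I$, by strong orthogonality. Hence $|(\beta-\beta',\nu)|$ exceeds both $|(\beta,\nu)|$ and $|(\beta',\nu)|$, so $(\beta,\nu)$ and $(\beta',\nu)$ have opposite signs. This has two consequences.

- The number $(\gamma,\nu)$ lies between $-(\alpha,\nu)$ and $-(\alpha',\nu)$. As $\gamma=-s_\beta\alpha$ is integral, $\gamma\in I$.
- No third pair $\pm\alpha''$ contributes to $B_0$. Nor can all four roots $\gamma\pm\alpha,\gamma\pm\alpha'$ occur, since then $(\gamma,\nu)$ would have both signs.

So $|B_0|=3$ and again $\bar\sigma=-2$. Let $U$ be the plane spanned by $\beta$ and $\beta'$, which is of type $A_2$.

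In both cases, for every $w\in W_S$ the set $w(I\cap U)$ contains a non-proportional, non-orthogonal pair and no compact root. By Lemma 3.1(ii), $f((wy)e^u)$ vanishes on $(wU)^\perp$, whereas $\pi_{(wI)_K}$ does not vanish identically there. Hence $d_w\ge1$. The left side of (3.3) then has average at least $0$, a contradiction. This proves (3.2), and with it $2\operatorname{ord}_yf=|I^+|-r$.

*Step 3: propagation.* Suppose that (3.2) holds at a conjugate $y'$ of $y$, and let $\delta\in I(y')$. If $\delta$ is compact, (3.2) holds at $s_\delta y'$ by antisymmetry. If $\delta$ is non-compact, the function $\varphi$ attached to $y'$ has a pole along $\delta^\perp$. We can run Steps 1 and 2 at $y'$ with $\delta\in J$, and again (3.2) holds at $s_\delta y'$. So (3.2) holds throughout $W_Iy$.

*Step 4: $I$ is a subsystem.* Put $\Sigma=W_II$. Averaging $\operatorname{ex}(wI)=r$ over $W_I$ gives
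$$r=\sum_O\vartheta_O\operatorname{ex}(O),\qquad\vartheta_O=\frac{|I\cap O|}{|O|}\in(0,1],$$
where $O$ runs through the $W_I$-orbits in $\Sigma$. An irreducible component of $\Sigma$ of rank $r'$ consists of one or two orbits, each a subsystem of rank $r'$. The component and each of its orbits have excess at most $r'$. So the component contributes at most $r'$ to the sum. Equality requires it to be split, with $\vartheta_O=1$ whenever $\operatorname{ex}(O)>0$.

Thus $\Sigma$ is split. By the list above, $I$ can miss only short roots in doubly laced components, and every orbit contains non-compact roots.

Suppose $I\ne\Sigma$. Then there are $\alpha,\beta\in I$ in such a component, with $\beta$ short and $s_\alpha\beta\notin I$. After conjugating $y$ we may assume that $\alpha$ is non-compact. As $(\alpha^\vee,\beta)=\pm1$, exactly one of $\beta$ and $s_\alpha\beta$ is compact. Apart from $\pm\beta$ and $\pm s_\alpha\beta$, the roots of $\Sigma$ in their plane are fixed by $s_\alpha$ up to sign. So the factor $(\beta,u)$ occurs with different multiplicities in the restrictions of $\pi_{I_K}$ and $\pi_{(s_\alpha I)_K}$ to $\alpha^\perp$. But these restrictions are proportional, by (3.1) and (3.2). Hence $I=\Sigma$. $\square$

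## 4. Spectral resolution

We first compute the local constant. For a split subsystem $I$ of rank $r$ put
$$\varphi_I=\frac{\pi_{I_K}^2}{\pi_I},\qquad\kappa_I=(2\pi)^{-r/2}\,\frac{\int_{V_I}\pi_{I_K}(v)^2e^{-|v|^2/2}\,dv}{\int_{V_I}|\pi_I(v)|\,e^{-|v|^2/2}\,dv},\qquad\kappa_\emptyset=1.$$

**Lemma 4.1.** *Let $\eta\in V_I$ be regular. There is a linear combination $c$ of indicator functions of simplicial cones, spanned by roots positive on $\eta$, such that*
$$\varphi_I(u)=\int_{V_I}c(v)e^{-(u,v)}dv$$
*for $\operatorname{Re}u$ in the chamber of $\eta$. On each Weyl chamber $C$ of $I$, the function $c$ is almost everywhere equal to a constant $c(C)$, and*
$$\sum_Cc(C)\operatorname{sign}\pi_I(C)=(-1)^{|I_K^+|}\,|W_I|\,\kappa_I.\tag{4.1}$$

*Proof.* The function $\varphi_I$ has degree $-r$, and its order along $U^\perp$ is $-\operatorname{ex}(I\cap U)\ge-\dim U$.

For any arrangement of hyperplanes, a homogeneous function with this degree and these order bounds is a combination of fractions $1/\prod_{\alpha\in\mathcal B}(\alpha,u)$, with $\mathcal B$ a basis of normals. To see this, take the residue along one hyperplane, expand it by induction on $r$, lift the fractions and subtract. This removes that hyperplane, introduces no new one, and preserves the bounds. When no pole is left the function is zero. Each fraction, with its roots chosen positive on $\eta$, is the Laplace transform of $1_{\operatorname{cone}\mathcal B}/|\det\mathcal B|$. This gives $c$.

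Let $U\subset V_I$ be a hyperplane spanned by roots, with unit normal $u_0$. Termwise one checks that the jump of $c$ across $U$ has Laplace transform
$$\lim_{s\to0}s^{r-1}\varphi_I(u_0+su),\qquad u\in U_{\mathbb C}.$$
This is zero unless $I\cap U$ is split. In that case $w_Iw_{I\cap U}\in W_I$ is the reflection in $U$, so $U$ is a root hyperplane. Thus $c$ is constant on chambers.

Finally, $\pi_I(\partial)c=\pi_{I_K}(\partial)^2\delta_0$ as distributions. Apply both sides to $G=e^{-|v|^2/2}$. Since $\pi_I$ is harmonic, $\pi_I(-\partial)G=\pi_IG$, and so
$$\int c\,\pi_IG\,dv=\bigl(\pi_{I_K}(\partial)^2G\bigr)(0)=(-1)^{|I_K^+|}(2\pi)^{-r/2}\int\pi_{I_K}^2G\,dv.$$
This is (4.1). $\square$

By a *coset* we mean $T$, or a connected component $L$ of an intersection of sets $T_{\alpha,j}$ with $|j|\le m_\alpha$. There are finitely many cosets. Let $I_L$ be the value of $I(y)$ at generic $y\in L$. Call $L$ *residual* if $I=I_L$ is a split subsystem and $y^{\tilde\alpha}\ne1$ on $L$ for all $\alpha\in I$. Its *tempered form* is
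$$L^{\rm temp}=\{y\in L\mid\nu(y)\in V_I\}.$$
This is a translate of a compact torus, and on it $\bar y^{-1}=w_Iy$.

The generic points of the tempered forms make up the set
$$Y=\{y\in T\mid I(y)\text{ is a split subsystem},\ \ \nu\in V_{I(y)},\ \ \pi_{I(y)}(\nu)\ne0\}.$$
We give each piece of $Y$ its measure $dy$, so isolated points have mass one. For $y\in Y$ and $I=I(y)$ we have $2\nu=\nu-w_I\nu\in\mathbb ZI$. Put
$$\hat f(y)=f_I(y),\qquad D_I(y)=\left.\frac{D(ye^u)}{\pi_I(u)}\right|_{u=0},\qquad\omega(y)=\frac{\kappa_I\,\xi^{2\nu}\operatorname{sign}\pi_I(a)}{|W_K|\,v_0\,D_I(y)}.\tag{4.2}$$
Here $D_I(y)$ is non-zero.

**Proposition 4.2.** *For $f,g\in M^-$ the function $\hat f\,\overline{\hat g}\,\omega$ extends continuously to each tempered form, and*
$$\langle f,g\rangle=\int_Y\hat f(y)\,\overline{\hat g(y)}\,\omega(y)\,dy.\tag{4.3}$$

*Proof.* Let $\Omega=fg^*/D$. Note that $I(\bar y^{-1})=I(y)$, and that $D$ has no factors with $j=0$. By Proposition 3.2, the order of $\Omega$ along a coset $L$ of codimension $r$ is therefore at least $-r$, with equality only if $L$ is residual.

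Let $L$ be residual and $I=I_L$. At generic $y\in L$ the quotient $\Omega(ye^u)/\varphi_I(u)$ is holomorphic at $u=0$, with value
$$\Omega_L(y)=(-1)^{|I_K^+|}f_I(y)\,\overline{g_I(\bar y^{-1})}\big/D_I(y).$$
On $L^{\rm temp}$, Lemma 3.1(i) turns this into
$$\Omega_L(y)=(-1)^{|I_K^+|}\,\xi^{2\nu}\,\hat f(y)\,\overline{\hat g(y)}\big/D_I(y).\tag{4.4}$$

The rational function $\Omega_L$ has no pole on $L^{\rm temp}$. Indeed, by the order bound any polar divisor is a residual coset $L'$ of codimension $r+1$. The non-trivial element $w_{I_{L'}}w_I$ of $W_{I_{L'}}$ fixes $V_I$. At a point of $L'\cap L^{\rm temp}$ it would fix $\nu$, which is regular for $I_{L'}$. This is impossible.

We now move the contour. Take $\eta$ generic and far, and $b\in V$ generic and small. For a coset $L$, let $b_L$ be the point of the affine space $a(L)$ nearest to $b$. Move the contour along the segment from $\eta$ to $b$. Each coset $L_1$ of codimension one that is crossed leaves a residue integral in $L_1$. Move that contour along the segment from the crossing point to $b_{L_1}$, and continue in the same way. By genericity, each segment meets only the images under $a$ of subcosets of relative codimension one.

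By the order bound, all poles met are simple. An iterated residue along a chain of cosets ending in $L$ vanishes unless $L$ is residual. In that case it is $\Omega_L$ times the corresponding iterated residue of $\varphi_I$. Since $\Omega_L$ is regular near $L^{\rm temp}$, we obtain
$$|W_K|\,v_0\,\langle f,g\rangle=\sum_{L\text{ residual}}\gamma_L\int_{L^{\rm temp}}\Omega_L\,dy.\tag{4.5}$$
Here $\gamma_L$ is a signed sum of iterated residues of $\varphi_I$, taken in orthonormal coordinates. The chains and signs that occur depend only on the projections of $\eta$ and $b$ to $V_I$. We denote these projections by the same letters, and write $a$ for the constant value of $a(y)$ on $L^{\rm temp}$.

To find $\gamma_L$, apply the same moves to
$$\mathcal I(s)=(2\pi)^{-r}\int_{\eta+iV_I}\varphi_I(z-a)\,e^{s(z-b,z-b)/2}\,d\operatorname{Im}z,\qquad s\ge1.$$
The point $a$ contributes $\gamma_Le^{s|a-b|^2/2}$. Every other contribution is $O(e^{s|b'-b|^2/2})$ for some $b'$ strictly nearer to $b$ than $a$ is. On the other hand, Lemma 4.1 gives
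$$e^{-s|a-b|^2/2}\,\mathcal I(s)=(2\pi s)^{-r/2}\int_{V_I}c(v)\,e^{-|v-s(a-b)|^2/2s}\,dv.$$
This tends to $c(a-b)$ as $s\to\infty$. Since $b$ is small, $\gamma_L=c(C)$ for the chamber $C$ containing $a$.

The cosets $wL$, $w\in W_I$, are residual with the same $I$, and there is one for each chamber. We have $D_I(wy)=\operatorname{sgn}(w)D_I(y)$. So, by (4.4) and Lemma 3.1(i), $\Omega_L(y)\operatorname{sign}\pi_I(a)$ is unchanged when $(L,y)$ is replaced by $(wL,wy)$. By (4.1) we may therefore replace each $\gamma_L$ in (4.5) by $(-1)^{|I_K^+|}\kappa_I\operatorname{sign}\pi_I(a)$. This gives (4.3). $\square$

*Remark 4.3.* The Macdonald–Mehta integral [15], with exponents $2$ and $1$, evaluates both integrals in $\kappa_I$. Let $d_i$ and $d_i^K$ be the degrees of $W_I$ and $W_{I_K}$ on $V_I$. Then
$$\kappa_I=2^{-r}\prod_{i=1}^r\frac{d_i^K!}{(d_i/2)!}\prod_{\alpha\in I^+}|\alpha|^{\varepsilon(\alpha)}=\frac{|W_{I_K}|\operatorname{covol}(\mathbb ZI^\vee)}{2^r\,|W_I|}.\tag{4.6}$$
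The second equality follows by inserting the degrees for the irreducible types listed in §3.

## 5. Basis for the $L^2$-space

It remains to decide which parts of $Y$ really occur, and to prove positivity and completeness. For $f\in M^-$, the function $F=\hat f$ satisfies, with $I=I(y)$,
$$F(wy)=\xi^{\nu-w\nu}F(y)\qquad(w\in W_I),\tag{5.1}$$
$$F(wy)=\operatorname{sgn}(w)\,\frac{\pi_{I_K}(u)}{\pi_{wI_K}(wu)}\,F(y)\qquad(w\in W_K).\tag{5.2}$$
The quotient in (5.2) is a constant sign. We call $W_KW_{I(y)}y$ the *class* of $y\in Y$. We call $y$ *admissible* if the factors in (5.1) and (5.2) agree for all $w\in W_K\cap W_I$. This condition depends only on the coset of $y$. Let $Y_0$ be the set of admissible points. Every $\hat f$ vanishes outside $Y_0$.

If $F$ and $G$ satisfy (5.1) and (5.2), then $F\bar G\omega$ is constant on classes. We also note that points of $Y$ have trivial stabiliser in $W$. Indeed, since $P$ is the full weight lattice, Steinberg's theorem [18] says that the stabiliser of $y$ is generated by the $s_\alpha$ with $y^{\tilde\alpha}=1$.

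**Lemma 5.1.** *For $y\in Y_0$ there is an $f\in M^-$ such that $\hat f(y)\ne0$, and $\hat f$ vanishes at all points of $Wy\cap Y$ outside the class of $y$. In particular, $Y_0$ is a union of classes.*

*Proof.* At each point $wy$ with $w\in W_I$, prescribe the germ
$$(wy)e^u\mapsto\xi^{\nu-w\nu}\pi_{I_K}(u).$$
At the other points of $Wy$ prescribe the germ $0$. These germs satisfy the local form (3.1) of the conditions (2.1).

The space $M$ is the kernel of a map of finitely generated $\mathbb C[T]^W$-modules, and completion at the point $Wy$ of $T/W$ is exact. So some $f_0\in M$ agrees with these germs to any prescribed order. Put $f=\sum_{w\in W_K}\operatorname{sgn}(w)f_0\circ w$. Then $\hat f$ vanishes at the required points, and admissibility gives $\hat f(y)=|W_K\cap W_I|$. $\square$

Let $\mathcal H$ be the space of functions in $L^2(Y_0,|\omega|\,dy)$ that satisfy (5.1) and (5.2). Equivalently, it is an $L^2$-space on a set of representatives of the classes.

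**Theorem 5.2.** *The density $\omega$ is positive on $Y_0$. Explicitly, with $I=I(y)$,*
$$\omega(y)=\frac{\kappa_I\,|\xi^{2\nu}|}{|W_K|\,v_0}\ \prod_{\alpha\in I^+}\frac{|\alpha|}{|\tilde\alpha|}\ \ {\prod_{\substack{\alpha\in R\\1\le j\le m_\alpha}}}^{\!\!\prime}\ \frac1{|1-q_\alpha^jy^{\tilde\alpha}|},$$
*where the prime means that vanishing factors are omitted and $\kappa_I$ is given by (4.6). The functions $\hat\Psi_\lambda$, $\lambda\in\Lambda$, form an orthogonal basis of $\mathcal H$, with*
$$\int_{Y_0}\hat\Psi_\lambda(y)\,\overline{\hat\Psi_\mu(y)}\,\omega(y)\,dy=\delta_{\lambda,\mu}\prod_{\alpha\in R}\prod_{j=1}^{m_\alpha}\bigl|q_\alpha^{-j}-\xi^\alpha q^{(\alpha,\lambda)}\bigr|.$$
*The map $E_\lambda\mapsto\hat E_\lambda$ extends to a unitary operator $\ell^2(\Lambda)\to\mathcal H$ which carries each Macdonald operator $H_\chi$ into multiplication by $\chi$.*

*In particular, the $H_\chi$ are bounded commuting normal operators. Their joint spectrum is the closure of the image of $Y_0$ in $T/W$, and the multiplicity at $Wy$ is the number of classes in $Wy\cap Y_0$.*

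*Proof.* Let $X$ be the image in $T/W$ of the closure of $Y$. It is compact, and $\chi^*=\bar\chi$ on $X$ because $\bar y^{-1}\in Wy$. By the Stone–Weierstrass theorem, $\mathbb C[T]^W$ is dense in $C(X)$.

For $f\in M^-$, Propositions 2.2 and 4.2 give
$$\int_{Y_0}|\chi|^2\,|\hat f|^2\,\omega\,dy=\langle\chi f,\chi f\rangle\ge0\qquad(\chi\in\mathbb C[T]^W).$$
So the image on $X$ of the finite measure $|\hat f|^2\omega\,dy$ is positive. The group $W$ permutes the cosets and preserves $dy$. Therefore
$$\sum_{y'\in Wy\cap Y_0}|\hat f(y')|^2\,\omega(y')\ge0$$
for almost every $y\in Y_0$, and by continuity for every $y\in Y_0$. For the function $f$ of Lemma 5.1, the non-zero terms all equal $|\hat f(y)|^2\omega(y)$. Hence $\omega(y)>0$. The explicit formula is the absolute value of (4.2), and the orthogonality relations follow from (4.3).

Now let $F\in\mathcal H$ be orthogonal to all $\hat\Psi_\lambda$. Since $\chi\Psi_\lambda\in M^-$, the image on $X$ of the measure $\hat\Psi_\lambda\bar F\omega\,dy$ annihilates $\mathbb C[T]^W$, and so is zero. As $\Lambda$ is countable, almost every $y\in Y_0$ satisfies
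$$\sum_{y'\in Wy\cap Y_0}\hat f(y')\,\overline{F(y')}\,\omega(y')=0\qquad\text{for all }f\in M^-.$$
Lemma 5.1 gives $F(y)=0$, which proves completeness. The remaining statements follow from $\widehat{\chi f}=\chi\hat f$. $\square$

*Remark 5.3.* The subsystem $I=\emptyset$ gives the most continuous part. It lives on the compact torus, has density proportional to $1/D$, and has multiplicity $|W|/|W_K|$. For $\xi=1$ there is nothing else. The theorem then reduces to Macdonald's orthogonality relations and norm formula, as in [4].

*Remark 5.4.* For $\mathfrak{su}(p,p')$ the operators (2.4) describe $p$ particles on a positive progression and $p'$ particles on a negative one. A split subsystem consists of $r\le\min(p,p')$ disjoint pairs of particles of opposite sign. Each pair carries a label $j$ with $1\le j\le m$. The group $W_K\cap W_I$ is trivial, so all points of $Y$ are admissible. The series with $r$ bound pairs has dimension $p+p'-1-r$ and multiplicity $\binom{p+p'-2r}{p-r}$.

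## 6. Dual orthogonality relations and discrete series

The atoms of the Plancherel measure are the points $y\in Y_0$ for which $I(y)$ has rank $n$. Parseval's identity, applied to elements of $\mathcal H$ supported on single classes, gives the following.

**Corollary 6.1.** *The joint eigenvectors of the $H_\chi$ in $\ell^2(\Lambda)$ span a finite-dimensional space. It has the orthogonal basis $\sum_\lambda\overline{\hat E_\lambda(y)}\,E_\lambda$, where $y$ runs through representatives of the classes in $Y_0$ with $I(y)$ of rank $n$. For two such representatives,*
$$\sum_{\lambda\in\Lambda}\frac{\hat\Psi_\lambda(y)\,\overline{\hat\Psi_\lambda(y')}}{h(\lambda)}=\frac{\delta_{y,y'}}{|W_KW_{I(y)}|\ \omega(y)}.$$

The case $I(y)=R$ gives the main family.

**Corollary 6.2.** *Suppose that $R$ is split. Let $y=\tau q^\nu$, where $\tau^{\tilde\alpha}=1$ and $j_\alpha=(\alpha^\vee,\nu)\in\{1,\dots,m_\alpha\}$ for all $\alpha\in R^+$. Then $Wy$ is a simple joint eigenvalue. If $\tilde R=R$, then*
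$$\sum_{\lambda\in\Lambda}\frac{|\hat\Psi_\lambda(y)|^2}{h(\lambda)}=\frac{2^n}{|\xi^{2\nu}|}\prod_{\alpha\in R^+}q_\alpha^{-j_\alpha(j_\alpha-1)/2}\,\frac{(q_\alpha;q_\alpha)_{m_\alpha+j_\alpha}\,(q_\alpha;q_\alpha)_{m_\alpha-j_\alpha}}{1-q_\alpha^{j_\alpha}}.$$
*If $R$ is simply laced and not split, there are no joint eigenvectors in $\ell^2(\Lambda)$.*

*Proof.* Here $I(y)=R$. Both factors in (5.1) and (5.2) equal $1$ on $W_K$, so $y$ is admissible, and its class is all of $Wy$. For $\tilde R=R$, formula (4.6) gives $|W|\,\omega(y)=2^{-n}|\xi^{2\nu}|/|D_R(y)|$. Dropping the subscripts $\alpha$, the pair $\pm\alpha$ contributes
$$\bigl|(q^{1+j};q)_m\,(q^{1-j};q)_{j-1}\,(q;q)_{m-j}\bigr|$$
to $|D_R(y)|$, and this is the stated factor.

For the last assertion, a split subsystem of rank $n$ contains $n$ orthogonal non-compact roots. In a simply laced $R$ these are strongly orthogonal, so $R$ is split. $\square$

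Among the simply laced real forms, point spectrum can therefore occur only for $\mathfrak{su}(1,1)$, $\mathfrak{so}(2p,2p)$, $E_{7(7)}$ and $E_{8(8)}$. It does occur for each of these when $m+1$ is at least the Coxeter number. Any further eigenvalues come from proper split subsystems of full rank, and Corollary 6.1 covers them.

*Remark 6.3.* For $R=A_1$ with $q_\alpha=q$ and $\xi^\alpha=-c<0$, the operator (2.4) is the doubly infinite Jacobi matrix with zero diagonal and off-diagonal entries
$$a_k=\left(\frac{(1+ctq^k)(1+cq^{k+1}/t)}{(1+cq^k)(1+cq^{k+1})}\right)^{1/2}.$$
Its spectrum consists of $[-2,2]$ with multiplicity two, and the simple eigenvalues $\pm(q^{j/2}+q^{-j/2})$, $1\le j\le m$.

Replacing $c$ by $ct/q$ and letting $m\to\infty$ gives $a_k=(1+cq^k)^{1/2}$. This is an unbounded operator whose eigenfunctions are Jackson's $q$-Bessel functions. It suggests a limit of Theorem 5.2 to $q$-Bessel functions for all root systems, in the spirit of [6, §6]. We have not proved that completeness survives in this limit.
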